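# Anisotropic scaling of nonlinear functions of the random grain model, in every dimension and for every Charlier rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pilipauskaitė and Surgailis found all anisotropic scaling limits of the planar random grain model $X$ with heavy-tailed grain areas. We find the scaling limits of $G(X)$ for every square-integrable $G$, in every dimension, along arbitrary sequences of growing boxes. If grain volumes have tail index $\alpha$ and $G$ has Charlier rank $k$, the phase diagram is governed by $1+k(\alpha-1)$. Unlike in Gaussian subordination, no multiple stochastic integrals occur as limits: every limit is Gaussian or a single Poisson integral over $k$-fold intersections of grains. Under a moment of order greater than two, the Gaussian limits also hold in the uniform topology.

## 1. Introduction

### The model

Let $d\ge1$ and let $p_1,\dots,p_d>0$ have sum $1$. Write
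$$r^Pt=(r^{p_i}t_i)_i,\qquad \langle t\rangle=\max_i|t_i|^{1/p_i},\qquad p_I=\sum_{i\in I}p_i .$$
Let $F$ be a probability measure on $(0,\infty)$ whose tail is regularly varying with index $-\alpha$, where $\alpha>1$. Let $B$ be a jointly measurable random subset of a fixed cube, with law $Q$ and mean volume $\mathbb E|B|>0$.

Let $\eta$ be a Poisson process of points $z=(u,r,B)$ with intensity $m=du\,F(dr)\,Q(dB)$. The point $z$ carries the grain $\Xi_z=u+r^PB$, of *size* $r$. The random grain model is
$$X(t)=\sum_{z\in\eta}\chi_t(z),\qquad \chi_t(z)=\mathbf 1\{t\in\Xi_z\}.$$
Replacing $(r,B)$ by $(cr,c^{-P}B)$ does not change $X$, so we assume $B\subset[-\frac12,\frac12]^d$. Put
$$\pi(dr)=\mathbb E|B|\,rF(dr),\qquad e(r)=\pi((r,\infty)),\qquad \mu=e(0).$$
Then $X(t)$ is Poisson with mean $\mu$. By Karamata's theorem [BGT], $e$ is regularly varying with index $1-\alpha$.

Let $G:\mathbb N_0\to\mathbb R$ be nonconstant with $\mathbb EG(X(0))^2<\infty$. With $\Delta G(j)=G(j+1)-G(j)$, define
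$$c_n=\mathbb E\Delta^nG(X(0)),\qquad k=\min\{n\ge1:c_n\ne0\},\qquad \beta=k(\alpha-1).$$
The number $k$ is the *Charlier rank* of $G$.

Throughout, $L=(L_1,\dots,L_d)$ runs through a sequence with $\min_iL_i\to\infty$, and $V=\prod_iL_i$. For bounded Borel functions $\phi$ with compact support we study
$$S(\phi)=\int_{\mathbb R^d}\phi(t/L)\,\big(G(X(t))-\mathbb EG(X(t))\big)\,dt .$$
Products and quotients of vectors are taken coordinatewise.

### Previous results

*The linear model.* Pilipauskaitė and Surgailis [PS, Theorems 2.1–2.5] treat $G(x)=x$, $d=2$ and $L=(\lambda,\lambda^\gamma)$. They assume that $B$ is deterministic with null boundary, and that $F$ has a density asymptotic to $cr^{-1-\alpha}$ with $1<\alpha<2$. They prove convergence of finite-dimensional distributions for every $\gamma$.

In general dimension, Kaj, Leskelä, Norros and Schmidt [KLNS] and Biermé, Durieu and Wang [BDW] allow varying intensity, but rescale space by the same dilations as the grains. Leipus, Pilipauskaitė and Surgailis [LPS] treat related planar traffic models, for which they list functional convergence as open.

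*Nonlinear functions.* Roueff, Samorodnitsky and Soulier [RSS] obtain $\alpha$-stable limits for $d=1$. Surgailis [S] uses Charlier expansions to treat rank one under isotropic scaling in $\mathbb R^d$, also with growing intensity. Biermé, Durieu and Surgailis [BDS] treat the rank-one functions $\mathbf 1\{X\ge j\}$ for more general grains. They also study hyperplane sections, where the isotropic rank-one case of our index $1+\beta/p_I$ appears. The stable limits in these papers come from the first-order term, which vanishes when $k\ge2$. In a short-memory setting, Kong and Wang [KW] prove a functional Breuer–Major theorem with Poisson noise.

### What is new

Theorem 1 contains Theorems 2.1–2.5 of [PS]. To my knowledge, the following are new.

1. The limits under long memory for all ranks $k\ge2$. This is new even for $d=1$.
2. The complete anisotropic classification for nonlinear $G$, and for $d\ge3$ even when $G$ is linear. The sides $L_i$ are arbitrary, the tail is only regularly varying, and no density or boundary condition is needed.
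3. Convergence in the uniform topology, which holds exactly in the Gaussian regimes (Theorem 2). This is new also for the model of [PS].

We keep the intensity fixed, as in the main theorems of [PS]. We do not treat the more general grains of [BDS].

The guiding idea, that rare tuples of points become asymptotically Poisson, goes back to Silverman and Brown [SB]. See also [DST], and [Z] for Poisson limits within a higher Poisson chaos.

## 2. Results

Put
$$\tau_i=L_i^{1/p_i},\qquad v(r)=\prod_i\min(L_i,r^{p_i}),\qquad N(r)=\frac{Ve(r)^k}{v(r)},\qquad r_*=\inf\{r:N(r)\le1\}.$$
Informally, the window meets about $N(r)$ intersections of $k$ grains of size about $r$, each in a set of volume about $v(r)$. The function $N$ is nonincreasing and $r_*\to\infty$. Also $N(r_*)\le1$ and $N(r_*)\to1$, because $e(r-)/e(r)\to1$.

A *scale* is a sequence $s\to\infty$ such that all the limits $\kappa_i=\lim L_i/s^{p_i}$ exist in $[0,\infty]$. For a scale, set
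$$I=\{i:\kappa_i=\infty\},\qquad J=\{i:\kappa_i>0\},\qquad b=s^{p_I}\prod_{i\notin I}L_i,\qquad \theta_L=\frac{Ve(s)^k}{b}.$$
Thus $I\subset J$, $b\asymp v(s)$ and $\theta_L\asymp N(s)$. Write points of $\mathbb R^d$ as $(x,y)\in\mathbb R^I\times\mathbb R^{I^c}$, and let $\bar\phi(x)=\int\phi(x,y)\,dy$.

Define
$$\nu(dz)=\frac{\alpha-1}{\mathbb E|B|}\,r^{-1-\alpha}\,du\,dr\,Q(dB),\qquad w(t)=\nu\{z:0,t\in\Xi_z\}.$$
Let $\nu_I$ be defined like $\nu$, with $du$ replaced by $\delta_0(du_I)\,du_{I^c}$. Finally, put
$$\Lambda=\frac1{k!}\,dx\,\nu_I(dz_1)\,\nu(dz_2)\cdots\nu(dz_k),\qquad x\in\mathbb R^I,$$
$$f_\phi(x,z_1,\dots,z_k)=\int_{\mathbb R^{I^c}}\phi(x,y)\,\big|\{h\in\mathbb R^I:(h,\kappa y)\in\Xi_{z_1}\cap\dots\cap\Xi_{z_k}\}\big|\,dy .$$

**Theorem 1.** In each of the following cases, $S(\phi)/a$ converges in law to the stated limit, jointly for finitely many $\phi$.

**(P)** Suppose there is a scale with $\beta<p_J$ and $\theta_L\to\theta\in(0,\infty)$. Take $a=b$. The limit is
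$$c_k\int f_\phi\,d\widetilde{\mathcal N},$$
where $\widetilde{\mathcal N}$ is a compensated Poisson measure with intensity $\theta\Lambda$. If $J=I$, this is $c_k\int\bar\phi\,dZ$, where $Z$ is a homogeneous, centred, spectrally positive stable random measure on $\mathbb R^I$ of index $1+\beta/p_I$.

**(G)** Suppose there is a scale with $p_I<\beta<p_J$ and $\theta_L\to\infty$. Take $a=b\sqrt{\theta_L}$. The limit is centred Gaussian with variance
$$c_k^2\int f_\phi^2\,d\Lambda=\frac{c_k^2}{k!}\int\phi(x,y)\phi(x,y')\,w\big(h,\kappa(y'-y)\big)^k\,dh\,dx\,dy\,dy'.$$

**(C)** Suppose $\int_0^\infty e(r)^kdr=\infty$, and there is a set $I$ with $p_I=\beta$ and $s_1/s_0\to\infty$, where
$$s_0=\max_{i\notin I}\tau_i\quad(s_0=1\text{ if }I^c=\emptyset),\qquad s_1=r_*\wedge\min_{i\in I}\tau_i .$$
Take $a^2=V\big(\prod_{i\notin I}L_i\big)\int_{s_0}^{s_1}r^{\beta-1}e(r)^kdr$. The limit is centred Gaussian with variance
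$$\frac{c_k^2}{k!}\,C_I\int\bar\phi(x)^2dx,\qquad C_I=\frac1{\log2}\int_{h\in\mathbb R^I:\,1<\langle h\rangle\le2}w(h,0)^kdh\in(0,\infty).$$

**(S)** Suppose $\int_0^\infty e(r)^kdr<\infty$. Take $a^2=V$. The limit is centred Gaussian with variance $\sigma^2\int\phi^2$, where
$$\sigma^2=\int\operatorname{Cov}\big(G(X(0)),G(X(t))\big)\,dt\in(0,\infty).$$

The list is complete: every sequence $L$ has a subsequence to which one of the four cases applies.

**Theorem 2.** Suppose $\mathbb E|G(X(0))|^q<\infty$ for some $q>2$, and let $M\ge1$. In cases (G), (C) and (S), the fields $x\mapsto S(\mathbf 1_{[0,x]})/a$ converge in law in $C([0,M]^d)$. In case (P) they are not tight in this space.

### Power-law windows

Suppose $F((r,\infty))\sim cr^{-\alpha}$ and $L_i=\lambda^{\gamma_i}$ with $\gamma_i>0$. Then no subsequences are needed. If $\beta>1$, case (S) applies. If $\beta=1$, case (C) applies with $I^c=\emptyset$ and $a^2\asymp V\log\lambda$.

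For $\beta<1$, define $\xi_*,\xi_0>0$ by
$$\beta\xi_*=\sum_i(\gamma_i-p_i\xi_*)_+,\qquad \xi_0=\max\Big\{\xi:\sum_{i:\gamma_i\ge p_i\xi}p_i>\beta\Big\}.$$
For $\xi>0$, the sequence $\lambda^\xi$ is a scale with
$$I=\{i:\gamma_i>p_i\xi\},\qquad J=\{i:\gamma_i\ge p_i\xi\},\qquad \theta_L\sim c'\lambda^{\sum_i(\gamma_i-p_i\xi)_+-\beta\xi}.$$
Also $r_*\asymp\lambda^{\xi_*}$. Take $\xi=\xi_*\wedge\xi_0$.

- If $\xi_*\le\xi_0$, case (P) holds.
- If $\xi_*>\xi_0$, case (G) holds when $p_I<\beta$, and case (C) holds when $p_I=\beta$.

In particular, let $d=2$, $(p_1,p_2)=(p,1-p)$ and $L=(\lambda,\lambda^\gamma)$. Suppose $\alpha_k:=1+k(\alpha-1)<2$, and put
$$\gamma_-=\frac{1-p}{\alpha_k-1+p},\qquad\gamma_+=\frac{\alpha_k}p-1 .$$
For $\phi=\mathbf 1_{[0,x]\times[0,y]}$ the limits are as follows. The range $\gamma\le\gamma_-$ is symmetric.

| Range | Limit, up to a constant |
|---|---|
| $\gamma_-<\gamma<\gamma_+$ | $\alpha_k$-stable Lévy sheet |
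| $\gamma=\gamma_+$ | Poisson integral over $k$-fold intersections |
| $\gamma>\gamma_+$, $\alpha_k<2-p$ | $xZ(y)$, with $Z$ a stable Lévy process of index $\frac{\alpha_k-p}{1-p}$ |
| $\gamma>\gamma_+$, $\alpha_k\ge2-p$ | fractional Brownian sheet with indices $\big(\frac{2-\alpha_k+p}{2p},\frac12\big)$ |

In the last row, equality $\alpha_k=2-p$ is case (C). Otherwise (G) applies, and homogeneity gives $\int w(t_1,t_2)^kdt_2=C|t_1|^{(1-p-\beta)/p}$. For $G(x)=x$ the table is the diagram of [PS].

**Examples.** The overdispersion statistic $G(x)=(x-\mu)^2-x$ has rank two for every $\mu$.

For $G=\mathbf 1_{\{j\}}$ with $j\ge1$ we have $c_1=(j/\mu-1)\mathbb P(X(0)=j)$. When $\mu=j$, the rank is two and $c_2=-\mathbb P(X(0)=j)/j$. Take $L_i=V^{p_i}$ and $\alpha<2$. The volume of the region covered exactly $j$ times then has $\alpha$-stable fluctuations if $\mu\ne j$. If $\mu=j$, the fluctuations are $(2\alpha-1)$-stable and skewed to the left for $\alpha<3/2$, and Gaussian for $\alpha\ge3/2$.

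## 3. Estimates

Fix $M\ge1$ with $\operatorname{supp}\phi\subset[-M,M]^d$, and let $W=\prod_i[-ML_i,ML_i]$. Constants $C$ do not depend on $L$.

### 3.1 Regular variation

Put
$$g(r)=e(r)^kv(r),\qquad H(r_1,r_2)=\int_{r_1}^{r_2}g(r)\frac{dr}r .$$
Note that $Vg=Nv^2$.

For a scale $s$ we have $v(r)\le Cv(s)(r/s)^{p_J}$ when $r\le s$, and $v(r)\le Cv(s)(r/s)^{p_I}$ when $r\ge s$. Karamata's theorem therefore gives, for $0<\delta\le1$,
$$\begin{aligned}
\limsup H(0,\delta s)/g(s)&\le C\delta^{p_J-\beta}&&\text{if }p_J>\beta,\\
\limsup H(s/\delta,\infty)/g(s)&\le C\delta^{\beta-p_I}&&\text{if }p_I<\beta .
\end{aligned}\tag{1}$$

We have $rv'(r)\le v(r)$ almost everywhere. Likewise the volume $\tilde v(r)$ of $\{t\in W-W:\langle t\rangle\le r\}$ satisfies $r\tilde v'\le\tilde v\le Cv$. Hence
$$\int_{t\in W-W,\ r_1<\langle t\rangle\le r_2}e(\langle t\rangle)^kdt\le CH(r_1,r_2).\tag{2}$$

Let $\Gamma(t_1,\dots,t_j)=\mathbb E|\bigcap_l(t_l-B)|/\mathbb E|B|$. This function is translation invariant and bounded by $\Gamma(0,\dots,0)=1$. It is uniformly continuous, by continuity of translations in $L^1$. It vanishes if $\langle t_l-t_{l'}\rangle\ge1$ for some $l,l'$.

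For an interval $T\subset(0,\infty)$, put
$$\rho_T(t_1,\dots,t_j)=m\{z:r\in T,\ t_1,\dots,t_j\in\Xi_z\}=\int_T\Gamma(r^{-P}t_1,\dots,r^{-P}t_j)\,\pi(dr).$$
Define $w_T$ in the same way with $\nu$ in place of $m$. This replaces $\pi(dr)$ by $(\alpha-1)r^{-\alpha}dr$. Write $\rho(t)=\rho_{(0,\infty)}(0,t)$. Then
$$\rho(t)\le e(\langle t\rangle),\qquad 0<w(t)\le\langle t\rangle^{1-\alpha},\qquad w(c^Pt)=c^{1-\alpha}w(t),$$
and $w$ is continuous away from $0$.

On each half-line $(\delta,\infty)$, the measures $\pi(s\,\cdot)/e(s)$ converge weakly to $(\alpha-1)r^{-\alpha}dr$ as $s\to\infty$. Put $T_\delta=(\delta,1/\delta]$ for $0<\delta<1$. By equicontinuity of the integrands,
$$\frac{\rho_{sT_\delta}(s^Pt_1,\dots,s^Pt_j)}{e(s)}\to w_{T_\delta}(t_1,\dots,t_j)\quad\text{locally uniformly},\tag{3}$$
$$\frac{\rho(s^Pt)}{e(s)}\to w(t)\quad\text{uniformly on }\{\langle t\rangle=1\}.\tag{4}$$

### 3.2 Chaos expansion and truncation

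Let $\mathcal I_n$ denote the multiple integral with respect to $\eta-m$. We use the following facts from [LP, Chapters 12 and 18]. For $f\in L^1\cap L^2(m^n)$,
$$\mathcal I_n(f)=\sum_{E\subset\{1,\dots,n\}}(-1)^{n-|E|}\int f\;\eta^{(|E|)}(dz_E)\,m^{n-|E|}(dz_{E^c}),\tag{5}$$
where $\eta^{(j)}$ counts ordered $j$-tuples of distinct points. Hence $\mathbb E|\mathcal I_n(f)|\le2^n\|f\|_1$. Integrals of different orders are orthogonal, and $\mathbb E\mathcal I_n(f)^2=n!\|f\|_2^2$ for symmetric $f$. Finally,
$$G(X(t))-\mathbb EG(X(t))=\sum_{n\ge k}\frac{c_n}{n!}\mathcal I_n(\chi_t^{\otimes n}),\qquad\sum_n\frac{c_n^2\mu^n}{n!}<\infty .$$
In particular, the covariance function of $G(X)$ is $\sum_{n\ge k}c_n^2\rho(t)^n/n!$.

For a symmetric Borel set $A\subset(0,\infty)^n$ of size vectors, write $r_{\min}=\min_lr_l$ and define
$$U_n[A](\phi)=\frac1{n!}\int\phi(t/L)\,\mathcal I_n(\chi_t^{\otimes n}\mathbf 1_A)\,dt,$$
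$$\mathcal E_n(A)=V\int_Av(r_{\min})\,d\pi^n=V\int_0^\infty\pi^n(A\cap\{r_{\min}>r\})\,dv(r).$$
We abbreviate $U^T=U_k[T^k]$.

Since $|W\cap\Xi_z|\le Cv(r)$, the kernel $\int\phi(t/L)\chi_t^{\otimes n}dt$ is bounded by $Cv(r_{\min})$. The image of $\chi_t\,dm$ under $z\mapsto r$ is $\pi$. Therefore, with $C$ independent of $n$ and $A$,
$$\mathbb EU_n[A](\phi)^2\le\frac{C\,\mathcal E_n(A)}{n!},\qquad\mathbb E|U_n[A](\phi)|\le\frac{C\,2^nV\pi^n(A)}{n!}.$$
Put $\omega_n=C\big(c_n^2\mu^n+|c_n|(2\mu)^n\big)/n!$. These weights are summable, because $|c_n|\le C\sqrt{n!}\,\mu^{-n/2}$. Every sum $Y=\sum_{n\ge k}c_nU_n[A_n]$ satisfies
$$\mathbb EY(\phi)^2\le\sum_n\omega_n\mu^{-n}\mathcal E_n(A_n),\qquad\mathbb E|Y(\phi)|\le V\sum_n\omega_n\mu^{-n}\pi^n(A_n).\tag{6}$$

**Lemma 1.** Let $T=(R_0,R]$ with $0\le R_0<R<\infty$. Put $q_T(r)=1$ for $r<R_0$, and
$$q_T(r)=e(r)+\frac{e(r\vee R)}{e(r)}\qquad\text{for }r\ge R_0 .$$
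Then $q_T\le\mu+1$, and for every $r_1\in(0,\infty]$,
$$\mathbb E|(S-c_kU^T)(\phi)|\le C\Big(V\int_0^{r_1}g(r)q_T(r)\frac{dr}r\Big)^{1/2}+CVe(r_1)^kq_T(r_1).$$
The last term is read as $0$ if $r_1=\infty$. The constant does not depend on $T$ or $r_1$.

*Proof.* We have $S-c_kU^T=\sum_nc_nU_n[A_n]$, where $A_k$ is the complement of $T^k$ and $A_n=(0,\infty)^n$ for $n>k$.

If $r\ge R_0$, a vector in $A_k\cap\{r_{\min}>r\}$ has a coordinate larger than $r\vee R$. This set therefore has measure at most $ke(r)^{k-1}e(r\vee R)$. For $n>k$ we have $(e(r)/\mu)^n\le(e(r)/\mu)^{k+1}$. So, uniformly in $n\ge k$ and $r>0$,
$$\mu^{-n}\pi^n(A_n\cap\{r_{\min}>r\})\le Ce(r)^kq_T(r).$$
Apply the first bound in (6) to the sets $A_n\cap\{r_{\min}\le r_1\}$, using $dv\le v\,dr/r$. Apply the second bound to the sets $A_n\cap\{r_{\min}>r_1\}$. ∎

### 3.3 Cumulants

Let $T$ be bounded. The diagram formula [LPST, Theorem 3.1] says that, for $j\ge2$, the joint cumulant of the variables $\mathcal I_{n_l}(\chi_{t_l}^{\otimes n_l}\mathbf 1_{T^{n_l}})$, $1\le l\le j$, equals
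$$\sum_{\mathcal P}\ \prod_{E\in\mathcal P}\rho_T(t_l:E\text{ meets row }l).\tag{7}$$
Here $\mathcal P$ ranges over the partitions of a table with row lengths $n_1,\dots,n_j$ such that:

- each block has at least two elements;
- each block has at most one element in each row;
- the blocks connect all the rows.

If $T\subset(0,R]$, connectedness implies that each term of (7) vanishes unless
$$|t_{l,i}-t_{1,i}|\le jR^{p_i}\quad\text{for all }l,i.\tag{8}$$
Given $t_1$, this confines each $t_l\in W$ to a set of volume at most $C_jv(R)$.

**Lemma 2.** Let $Y=\sum_{n=k}^{n_0}c_nU_n[(0,R]^n]$. For $j\ge2$,
$$|\operatorname{cum}_jY(\phi)|\le C_{j,n_0}\,VH(0,R)\,v(R)^{j-2}.$$

*Proof.* In each term of (7), at least $k$ blocks meet row $1$. Each of them also meets some row $l\ge2$, so its factor is at most $e(\langle t_l-t_1\rangle)\mathbf 1\{\langle t_l-t_1\rangle\le R\}$. Every factor is at most $\mu$. The term is therefore at most
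$$C\sum_{l\ge2}e(\langle t_l-t_1\rangle)^k\,\mathbf 1\{\langle t_l-t_1\rangle\le R\}.$$
In the $l$-th summand, integrate the $j-2$ variables other than $t_1,t_l$ using (8). Then integrate $t_l$ using (2), and finally $t_1$ over $W$. ∎

Now fix a scale. Let $f_\phi^T=f_\phi\mathbf 1\{r_1,\dots,r_k\in T\}$. For $j\ge1$, with the convention $h_1=0$,
$$\int(f_\phi^T)^jd\Lambda=\frac1{k!}\int\prod_{l=1}^j\phi(x,y_l)\;w_T\big((h_l,\kappa y_l)_{l\le j}\big)^k\,dx\,dy_1\cdots dy_j\,dh_2\cdots dh_j .\tag{9}$$
To see this, expand the power as an integral over $(h_l,y_l)_{l\le j}$ and substitute $h_l\mapsto h_1+h_l$ for $l\ge2$. By translation invariance, each of $z_2,\dots,z_k$ gives a factor $w_T$. Integration over $h_1$ turns $\nu_I$ into $\nu$ and gives the last factor. The identity holds for $\phi\ge0$, and for signed $\phi$ whenever the integrals for $|\phi|$ are finite.

The next lemma explains why higher chaoses do not survive in the limit.

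**Lemma 3.** For every scale $s$, every $\delta\in(0,1)$ and every $j\ge2$,
$$\operatorname{cum}_jU^{sT_\delta}(\phi)=\theta_L\,b^j\Big(\int(f_\phi^{T_\delta})^jd\Lambda+o(1)\Big).$$

*Proof.* Use (7) with all $n_l=k$. Every partition has at least $k$ blocks, and every factor is at most $e(\delta s)$. By (8), the partitions with more than $k$ blocks contribute
$$O\big(Vv(s)^{j-1}e(\delta s)^{k+1}\big)=o(\theta_Lb^j).$$

In a partition with exactly $k$ blocks, each block meets every row. There are $(k!)^{j-1}$ such partitions, and together they contribute
$$\frac1{k!}\int\prod_l\phi(t_l/L)\;\rho_{sT_\delta}(t_1,\dots,t_j)^k\,dt_1\cdots dt_j .$$
Substitute $t_l=(L_Ix+s^Ph_l,\;L_{I^c}y_l)$ with $h_1=0$. The Jacobian is $Vb^{j-1}$, and the integrand is supported in a fixed compact set of the new variables.

By (3) and translation invariance, $\rho_{sT_\delta}/e(s)$ converges uniformly on this set to $w_{T_\delta}((h_l,\kappa y_l)_l)$. Since $s^Ph_l/L_I\to0$ uniformly, continuity of translations in $L^1$ lets us replace $\phi(t_l/L)$ by $\phi(x,y_l)$. Now use (9) and $Vb^{j-1}e(s)^k=\theta_Lb^j$. ∎

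## 4. Proof of Theorem 1

By linearity and the Cramér–Wold device, it suffices to treat one $\phi$. We use the method of moments and the following standard principle [B, Theorem 3.2]. Suppose $Y_{L,\delta}\Rightarrow Y_\delta$ for each $\delta$, that $Y_\delta\Rightarrow Y$ as $\delta\to0$, and that $\lim_{\delta\to0}\limsup_L\mathbb E|Y_L-Y_{L,\delta}|=0$. Then $Y_L\Rightarrow Y$.

### The limits in (P) and (G)

In both cases $I\ne\emptyset$, since otherwise $\theta_L=e(s)^k\to0$.

By (9) with $j=1$ and $T=(1,\infty)$,
$$\int_{r_{\min}>1}|f_\phi|\,d\Lambda\le\|\phi\|_1/k!,\tag{10}$$
with equality if $\phi\ge0$.

Two points $t,t'$ of a grain of size at most $1$ satisfy $\langle t-t'\rangle\le1$. The computation leading to (9), with $j=2$, therefore gives
$$\int_{r_{\min}\le1}f_\phi^2\,d\Lambda\le C\int_{t\in\mathbb R^J,\ \langle t\rangle\le1}\langle t\rangle^{-\beta}dt<\infty,\tag{11}$$
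because $\beta<p_J$. By (10) and (11), $\int f_\phi\,d\widetilde{\mathcal N}$ exists and is the $L^1$-limit of $\int f_\phi^{T_\delta}d\widetilde{\mathcal N}$ as $\delta\to0$.

If also $p_I<\beta$, then $\int_{h\in\mathbb R^I,\langle h\rangle>1}\langle h\rangle^{-\beta}dh<\infty$. So (9) shows that $f_\phi\in L^2(\Lambda)$, and gives the variance formula in (G).

If $J=I$, then $f_\phi=\bar\phi(x)\mathcal A$, where $\mathcal A=|\{h:(h,0)\in\bigcap_l\Xi_{z_l}\}|$. Write $\Lambda=dx\,\Lambda_0$. Apply the dilation $(u,r,B)\mapsto(c^Pu,cr,B)$ to all $k$ grains. It multiplies $\mathcal A$ by $c^{p_I}$, and the $\Lambda_0$-measure of sets by $c^{-\beta-p_I}$. Thus
$$\Lambda_0(\mathcal A>t)=C_0\,t^{-1-\beta/p_I}.$$
Here $0<C_0<\infty$ by (10) and (11). This identifies the stable limit.

### Case (P)

Here $Vg(s)\asymp a^2$ and $Ve(s)^k\asymp a$. Take $T=sT_\delta$ and $r_1=s$ in Lemma 1. On $[\delta s,s]$,
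$$q_T\le e(\delta s)+e(s/\delta)/e(s)\to\delta^{\alpha-1}.$$
With (1), this gives
$$\limsup_L a^{-1}\mathbb E|(S-c_kU^T)(\phi)|\le C\big(\delta^{p_J-\beta}+\delta^{\alpha-1}\big)^{1/2}+C\delta^{\alpha-1},$$
which tends to $0$ with $\delta$.

By Lemma 3, the $j$-th cumulant of the centred variable $U^T(\phi)/a$ tends to $\theta\int(f_\phi^{T_\delta})^jd\Lambda$ for $j\ge2$. This is the $j$-th cumulant of $\int f_\phi^{T_\delta}d\widetilde{\mathcal N}$.

The function $f_\phi^{T_\delta}$ is bounded. Its support has finite $\Lambda$-measure, since $x$ and all the grain centres are confined to a bounded set. So this Poisson integral has exponential moments and is determined by its moments. Hence $U^T(\phi)/a$ converges to it in law. Letting $\delta\to0$ proves (P).

### Case (G)

Again $Vg(s)\asymp a^2$, and now $H(0,\infty)=O(g(s))$ by (1). Take $T=sT_\delta$ and $r_1=\infty$ in Lemma 1. On $[\delta s,s/\sqrt\delta]$ we have $q_T\le\delta^{(\alpha-1)/2}+o(1)$. Hence
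$$\limsup_La^{-1}\mathbb E|(S-c_kU^T)(\phi)|\le C\big(\delta^{p_J-\beta}+\delta^{(\alpha-1)/2}+\delta^{(\beta-p_I)/2}\big)^{1/2}.$$
By Lemma 3, the variance of $U^T(\phi)/a$ tends to $\int(f_\phi^{T_\delta})^2d\Lambda$. Its cumulants of order $j\ge3$ are $O(\theta_L^{1-j/2})$ and tend to $0$. Letting $\delta\to0$ proves (G).

### Case (C)

Put $L'=\prod_{i\notin I}L_i$, $p_0=\min_ip_i$ and $\ell(r)=r^\beta e(r)^k$. The function $\ell$ is slowly varying, and $g=L'\ell$ on $[s_0,s_1]$. Thus $a^2=VH_*$, where $H_*=H(s_0,s_1)$.

*Step 1: the ends of the range are negligible.* We claim that for fixed $\delta\in(0,1)$,
$$g(s_1)+H(\delta s_1,s_1)+H(0,s_0/\delta)=o(H_*).\tag{12}$$
The uniform convergence theorem for slowly varying functions gives $H(\delta s_1,s_1)\sim g(s_1)\log(1/\delta)$. Since $\delta$ is arbitrary and $s_1/s_0\to\infty$, we get $g(s_1)=o(H_*)$. This handles the first two terms.

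If $I^c\ne\emptyset$, then $s_0\to\infty$, and the same argument gives $g(s_0)+H(s_0,s_0/\delta)=o(H_*)$. Moreover $v(r)\le v(s_0)(r/s_0)^{\beta+p_0}$ for $r\le s_0$, so $H(0,s_0)=O(g(s_0))$ by Karamata's theorem.

If $I^c=\emptyset$, then $H(0,1/\delta)$ is bounded, while $H_*=\int_1^{s_1}e(r)^kdr\to\infty$. This proves (12).

Since $N(s_1)\ge N(r_*)\to1$, it follows that
$$v(s_1)^2=Vg(s_1)/N(s_1)=o(a^2).\tag{13}$$

*Step 2: truncation.* Let $T=(0,s_1]$. On $[s_0/\delta,\delta s_1]$ we have $q_T\le e(1/\delta)+\delta^{\alpha-1}+o(1)$. Together with (12), this gives $\int_0^{s_1}gq_T\,dr/r=o(H_*)$.

For those $L$ with $s_1=r_*$, use Lemma 1 with $r_1=s_1$, and note that $Ve(s_1)^k\le v(s_1)=o(a)$.

For the other $L$ we have $s_1=\min_{i\in I}\tau_i$. Then $v(r)\le v(s_1)(r/s_1)^{\beta-p_0}$ for $r\ge s_1$, so $H(s_1,\infty)=O(g(s_1))=o(H_*)$. Use Lemma 1 with $r_1=\infty$.

In both cases
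$$\mathbb E|(S-c_kU^T)(\phi)|=o(a).$$
By Lemma 2, (12) and (13), all cumulants of $U^T(\phi)/a$ of order at least three tend to $0$.

*Step 3: the variance.* Let $\Phi(t)=\int\phi(t')\phi(t'+t)\,dt'$. This function is continuous and supported in $[-2M,2M]^d$, and
$$\operatorname{Var}U^T(\phi)=\frac V{k!}\int_{W-W}\Phi(t/L)\,\rho_T(0,t)^kdt .$$
The integrand vanishes for $\langle t\rangle>s_1$. By (2) and (12), restricting to $s_0/\delta<\langle t\rangle\le\delta s_1$ changes the variance by $o(a^2)$.

Write $t=(h,L_{I^c}y)$ with $|y_i|\le2M$. For small $\delta$, the restriction is equivalent to $s_0/\delta<\langle h\rangle\le\delta s_1$, and then $\langle t\rangle=\langle h\rangle$. On this region,
$$|h_i|/L_i\le\delta^{p_i}\ \ (i\in I),\qquad|t_i|/\langle h\rangle^{p_i}\le2M\delta^{p_i}\ \ (i\notin I),$$
$$0\le\rho(t)-\rho_T(0,t)\le e(s_1)\le(\delta^{\alpha-1}+o(1))\,e(\langle h\rangle).$$
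By (4) and the continuity of $w$ and $\Phi$,
$$\Phi(t/L)\,\rho_T(0,t)^k=e(\langle h\rangle)^k\Big(\Phi(0,y)\,w(\langle h\rangle^{-P}h,0)^k+\epsilon(t)\Big),$$
where $\lim_{\delta\to0}\limsup_L\sup_t|\epsilon(t)|=0$. By (2), the error term contributes at most $Ca^2\sup|\epsilon|$ to the variance.

By homogeneity, the main term equals $\ell(\langle h\rangle)\,w(h,0)^k\,\Phi(0,y)$. Since $p_I=\beta$, the image of the measure $w(h,0)^kdh$ under $h\mapsto\langle h\rangle$ is dilation invariant. It therefore equals $C_I\,dr/r$. Also $\int\Phi(0,y)\,dy=\int\bar\phi^2$. Using (12) once more and letting $\delta\to0$, we obtain
$$a^{-2}\operatorname{Var}U^T(\phi)\to\frac{C_I}{k!}\int\bar\phi^2 .$$
This proves (C).

### Case (S)

For integers $R\ge k$, put $S_R=\sum_{n=k}^Rc_nU_n[(0,R]^n]$. We have $v(r)\le r$, and for $n\ge k$,
$$\mu^{-n}\int r_{\min}\,d\pi^n=\int_0^\infty(e(r)/\mu)^ndr\le\int_0^\infty(e(r)/\mu)^kdr<\infty .$$
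By (6) and dominated convergence, $\sup_LV^{-1}\mathbb E[(S-S_R)(\phi)^2]\to0$ as $R\to\infty$.

For fixed $R$, Lemma 2 shows that all cumulants of $S_R(\phi)$ are $O(V)$. Moreover, with $\Phi$ as above,
$$V^{-1}\operatorname{Var}S_R(\phi)=\int\Phi(t/L)\sum_{n=k}^R\frac{c_n^2}{n!}\rho_{(0,R]}(0,t)^n\,dt\to\sigma_R^2\int\phi^2,$$
where $\sigma_R^2$ is the integral of the sum. So $S_R(\phi)/\sqrt V$ is asymptotically normal.

By monotone convergence, $\sigma_R^2\uparrow\sigma^2$. This limit is finite because $\rho(t)\le e(\langle t\rangle)$. It is positive because $\rho$ is continuous and $\rho(0)=\mu$. This proves (S).

### Completeness

Pass to a subsequence and relabel the coordinates so that $\tau_1\ge\dots\ge\tau_d$ and all ratios among $\tau_1,\dots,\tau_d,r_*$ converge in $[0,\infty]$. Suppose (S) fails, so that $\beta\le1$. If $\beta=1$, then (C) holds with $I^c=\emptyset$.

If $\beta<1$, let $j$ be the least index with $p_1+\dots+p_j>\beta$.

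Suppose first that $\lim r_*/\tau_j<\infty$. Then $r_*$ is a scale with $J\supset\{1,\dots,j\}$, and $\theta_L=N(r_*)v(r_*)/b$ has a finite positive limit. So (P) holds.

Suppose instead that $r_*/\tau_j\to\infty$. Then
$$N(\tau_j)\ge N(r_*)\big(e(\tau_j)/e(r_*)\big)^k\to\infty .$$
The scale $\tau_j$ has $I\subset\{1,\dots,j-1\}$ and $J\supset\{1,\dots,j\}$, so $p_I\le\beta<p_J$. If $p_I<\beta$, then (G) holds. If $p_I=\beta$, then $I=\{1,\dots,j-1\}$, $s_0=\tau_j$ and $s_1/s_0\to\infty$, so (C) holds. ∎

## 5. Proof of Theorem 2

We now regard $S$ and $U_n[A]$ as random signed measures in the variable $t$. For a box $D\subset W$, let $\|Y\|_D$ be the supremum of $|Y(D')|$ over boxes $D'\subset D$. A countable dense family of boxes suffices.

We use the Cairoli–Wichura inequality [C, W]. If $Y$ is centred and takes independent values on disjoint sets, then
$$\mathbb E\|Y\|_D^j\le C_d\,\mathbb E|Y(D)|^j,\qquad j=2,4.$$

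**Lemma 4.** Let $n\ge k$.

(a) For every symmetric $A$, we have $\mathbb E\|U_n[A]\|_W^2\le C^n\mathcal E_n(A)/n!$, with $C$ independent of $n$ and $A$.

(b) If $A\subset(0,R]^n$ is symmetric and $D\subset W$ is a box, then
$$\mathbb E\|U_n[A]\|_D^4\le C_n\big(|D|^2H(0,R)^2+|D|\,v(R)^2H(0,R)\big).$$

*Proof. Step 1: single integrals.* Let $\eta'$ be a Poisson process with intensity $m'$. Let $\psi(z,t)$ be a kernel such that $\Psi(z)=\int_D|\psi(z,t)|\,dt$ is $m'$-integrable. Put
$$Y(D')=\int\Big(\int_{D'}\psi(z,t)\,dt\Big)(\eta'-m')(dz).$$
Independently mark each point $z$ having $\Psi(z)>0$ with a point $\xi\in D$ of density $|\psi(z,\cdot)|/\Psi(z)$. Let $\widehat Y(D')$ be the compensated sum of $\Psi(z)\operatorname{sgn}\psi(z,\xi)\,\mathbf 1\{\xi\in D'\}$.

Then $\widehat Y$ takes independent values on disjoint sets, and $Y=\mathbb E[\widehat Y\mid\eta']$. Jensen's inequality and the Cairoli–Wichura inequality give
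$$\mathbb E\|Y\|_D^2\le C\int\Psi^2dm',\qquad\mathbb E\|Y\|_D^4\le C\Big(\int\Psi^2dm'\Big)^2+C\int\Psi^4dm'.\tag{14}$$

*Step 2: decoupling the smallest grain.* We use random selectors, a standard decoupling device (see [dlPG]). Put
$$\Theta(r_1,\dots,r_n)=\frac{\mathbf 1_A\,\mathbf 1\{r_1=r_{\min}\}}{\#\{l:r_l=r_{\min}\}}.$$
Then $0\le\Theta\le1$, and the symmetrization of $\Theta$ is $\mathbf 1_A/n$.

Split $\eta$ by fair coin tosses into independent Poisson processes $\eta'$ and $\eta''$, each of intensity $m'=m/2$. Let
$$K(r,t)=\mathcal I''_{n-1}\big(\chi_t^{\otimes(n-1)}\Theta(r,\cdot)\big),$$
where $\mathcal I''$ refers to $\eta''$. For $n=1$, let $K(r,t)=\Theta(r)$. Define $Y$ as in Step 1 with $\psi(z,t)=\chi_t(z)K(r,t)$.

Expand $Y$ using (5) and average over the coins. Each of the $n$ variables contributes a factor $1/2$, whether it is summed or integrated. Hence
$$U_n[A]=\frac{2^n}{(n-1)!}\,\mathbb E[Y\mid\eta].\tag{15}$$
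By Jensen's inequality it suffices to bound $Y$. To do so, apply (14) conditionally on $\eta''$.

Since $|D\cap\Xi_z|\le Cv(r)$, the Cauchy–Schwarz inequality gives
$$\int\Psi^2dm\le C\int_D\zeta(t)\,dt,\qquad\zeta(t)=\int v(r)K(r,t)^2\pi(dr).$$
By the isometry, $\mathbb E\zeta(t)\le(n-1)!\,\mathcal E_n(A)/V$. With (14) and (15), this proves (a).

*Step 3: fourth moments.* Let $A\subset(0,R]^n$, and allow constants to depend on $n$. Then $\mathcal E_n(A)\le CVH(0,R)$, so $\mathbb E\zeta\le CH(0,R)$.

For $n\ge2$, the moment form of the diagram formula [LPST] writes $\mathbb EK(r,t)^4$ as a finite sum of integrals of four copies of the kernel, with some variables of different copies identified. Bound $\Theta$ by $1$ in three of the copies. Each variable outside the remaining copy then integrates to at most $\mu$. Thus $\mathbb EK(r,t)^4\le C\int\Theta(r,\cdot)\,d\pi^{n-1}$, which is also clear for $n=1$. Hence
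$$\int v(r)\,\mathbb EK(r,t)^4\,\pi(dr)\le CH(0,R).$$
Since $K(r,t)=0$ for $r>R$, Hölder's inequality gives
$$\mathbb E\int\Psi^4dm\le C|D|\,v(R)^2H(0,R),\qquad\mathbb E\zeta(t)^2\le Cv(R)H(0,R).$$
The field $\zeta$ is stationary, and $\zeta(t)$ and $\zeta(t')$ are independent when $\langle t-t'\rangle>R$. Therefore
$$\mathbb E\Big(\int_D\zeta\,dt\Big)^2\le(|D|\,\mathbb E\zeta)^2+C|D|\,v(R)\,\mathbb E\zeta^2 .$$
Inserting these bounds in (14) proves (b). ∎

**Uniform approximation.** The moment assumption gives $|G(j)|\le C^{j+1}(j!)^{1/q}$. Using $(j+n)!\le2^{j+n}j!\,n!$, we get
$$|c_n|\le2^n\,\mathbb E\max_{0\le i\le n}|G(X(0)+i)|\le C^n(n!)^{1/q}.$$
Since $q>2$, the series $\sum_n|c_n|C^n/\sqrt{n!}$ converges for every $C$.

By Lemma 4(a), Minkowski's inequality and the Cauchy–Schwarz inequality, the first bound in (6) holds with $\|Y\|_W$ in place of $|Y(\phi)|$, for other summable weights. The second bound holds as well, because $\|Y\|_W$ is at most the total variation of $Y$ on $W$.

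Lemma 1 and all the truncation estimates in Section 4 were deduced from (6) and deterministic bounds. They therefore hold for $\|\cdot\|_W$. So in cases (G), (C) and (S), it suffices to prove tightness of the normalized approximants $U^{sT_\delta}/a$, $U^{(0,s_1]}/a$ and $S_R/a$, respectively.

**Tightness.** Each approximant is a fixed finite linear combination of fields $U=U_n[A]$ with $A\subset(0,R]^n$, where
$$VH(0,R)=O(a^2),\qquad v(R)=o(a).$$
In (G), take $R=s/\delta$ and use (1) and $\theta_L\to\infty$. In (C), take $R=s_1$ and use (12) and (13). In (S), $R$ is fixed.

Cut $W$ into $n_1$ equal slabs in each of the $d$ coordinate directions. By Lemma 4(b) and a union bound over these $dn_1$ slabs $D$,
$$\limsup_L\mathbb P\Big(\max_D\|U\|_D>\epsilon a\Big)\le\frac C{\epsilon^4n_1}.$$
If $x,x'\in[0,M]^d$ and $\max_i|x_i-x_i'|\le2M/n_1$, then
$$|U([0,Lx])-U([0,Lx'])|\le2d\max_D\|U\|_D .$$
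This gives asymptotic equicontinuity in probability. The fields are continuous and vanish at $0$, so they are tight. Theorem 1 identifies the limit.

**Case (P).** Choose $i\in I$ and set the other coordinates of $x$ equal to $1$. As a function of $x_i$, the limit in Theorem 1 is a Lévy process. Its Lévy measure is nonzero by (10), so it has no continuous version. Hence the fields cannot be tight in $C([0,M]^d)$. ∎
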